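# A short proof of the characterization of binary Rayleigh matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choe and Wagner proved that a binary matroid is Rayleigh if and only if it has no $S_8$ minor. Their proof uses two structure theorems of Seymour, which rest on the Splitter Theorem, and a computer calculation for $AG(3,2)$. We replace the structure theorems by one shortest-path argument. We replace the calculation by a comparison with a determinant, which treats $AG(3,2)$ and all regular matroids at once.

## 1. Introduction

For a matroid $M$ on $E$, let $M(y)=\sum_B y^B$, where $B$ runs over the bases and $y^B=\prod_{c\in B}y_c$. For a multiaffine polynomial $Z$ and distinct $e,f\in E$, write
$$Z=Z^{ef}+y_eZ_e^f+y_fZ_f^e+y_ey_fZ_{ef},$$
with coefficients free of $y_e$ and $y_f$. Put
$$\Delta_{ef}Z=Z_e^fZ_f^e-Z_{ef}Z^{ef}=\partial_eZ\,\partial_fZ-Z\,\partial_e\partial_fZ .$$
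The matroid $M$ is *Rayleigh* if $\Delta_{ef}M(y)\ge0$ for all $e\ne f$ and all positive $y$. It is *balanced* [4] if all its minors satisfy these inequalities at $y=(1,\dots,1)$.

Let $V=\mathbb F_2^3$ and $P=V\setminus\{0\}$. The Fano matroid $F_7$ is represented by the seven vectors of $P$. The matroid $A_8=AG(3,2)$ is represented by the eight vectors $(1,v)$ with $v\in V$. Replacing one vector $(1,p)$, $p\in P$, by $(0,p)$ gives $S_8$. Up to isomorphism, the choice of $p$ does not matter.

**Theorem 1** (Choe and Wagner [1, Theorem 3.8 and Corollary 3.9]). *For a binary matroid $M$, the following are equivalent:*

(a) *$M$ is Rayleigh;*

(b) *$M$ is balanced;*

(c) *$M$ has no $S_8$ minor.*

### Previous work

Seymour and Welsh [13] found that $S_8$ violates the inequality, and Feder and Mihail [4] proved that regular matroids are balanced. The substantial implication is (c)⇒(a). The only proof of it that I know is that of [1]. It combines elementary closure properties with four ingredients.

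1. Binary matroids with no $S_8$ or $A_8$ minor are built from regular matroids, $F_7$ and $F_7^*$ by direct sums and 2-sums (Seymour [11, 12]).
2. The matroid $A_8$ is a splitter for the binary matroids with no $S_8$ minor (Seymour, unpublished; see [8, Appendix D]).
3. Regular matroids are Rayleigh. In [1] this is deduced from the half-plane property.
4. The matroid $A_8$ is Rayleigh. In [1] a Maple computation writes $\Delta_{ef}A_8$ as a sum of 55 monomials and six squares.

Items 1 and 2 rest on the Splitter Theorem, an examination of single-element extensions and coextensions, and Tutte's excluded-minor theorem for regular matroids. Erickson [3] later used the same route for independent sets. Wagner [16] proved that all rank-three matroids are Rayleigh, which covers $F_7$ but not $A_8$. Semple and Welsh [10] verified the stronger, independent-set version of item 4.

### What is new

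- **Lemma 2** replaces items 3 and 4. It compares $M(y)$ with the Cauchy–Binet polynomial of an integer lift of $M$, which need not represent $M$ over $\mathbb R$. For $A_8$ the lift is the ordinary cube, and no polynomial has to be expanded.
- **The proof of Proposition 5** replaces items 1 and 2. The statement is Seymour's. Our proof uses one shortest path, with no Splitter Theorem, no other chain theorem, and no examination of extensions of $A_8$.

The determinant inequality inside Lemma 2 is classical (see [7]). The Cauchy–Binet polynomial of a real lift of $F_7$ appears in [2], in connection with the half-plane property. Shortest paths in the graph of a matrix are a standard tool [5, 6, 14]. The closure properties in Lemma 6 are from [1] and are reproved here.

Beyond basic matroid theory [9], we need only the following classical theorem, on which the earlier proof also depends. Gerards' short proof of it is given in the appendix, so that the whole argument can be checked here.

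**Tutte's theorem** [15]. *A binary matroid with no $F_7$ or $F_7^*$ minor is regular: it is represented by the reduction modulo 2 of a totally unimodular matrix $[\,I\mid W\,]$.*

## 2. Lifting to the integers

**Lemma 2.** *Let $A$ be an integer matrix with $r$ rows whose reduction modulo 2 represents a matroid $M$ of rank $r$, and let $e\neq f$. Suppose that $\det A[S]\in\{0,\pm1\}$ for every set $S$ of $r$ columns that contains exactly one of $e,f$. Then $\Delta_{ef}M(y)\ge0$ for all positive $y$.*

*Proof.* Let $a_c$ be the columns of $A$. The real matrix $L=\sum_c y_ca_ca_c^{\mathsf T}$ is positive definite, and by the Cauchy–Binet formula
$$D(y):=\det L=\sum_{|S|=r}(\det A[S])^2\,y^S .$$
We have $\partial_e\log D=a_e^{\mathsf T}L^{-1}a_e$. Differentiating again gives
$$\Delta_{ef}D=-D^2\,\partial_e\partial_f\log D=D^2\,(a_e^{\mathsf T}L^{-1}a_f)^2\ge0 .$$

A set $S$ is a basis of $M$ exactly when $\det A[S]$ is odd. So the coefficient of $y^S$ in $D$ is at least its coefficient in $M(y)$. By hypothesis, the two are equal when $S$ contains exactly one of $e,f$. Hence
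$$M_e^fM_f^e=D_e^fD_f^e\ \ge\ D_{ef}D^{ef}\ \ge\ M_{ef}M^{ef}.\qquad\square$$

**Corollary 3.** *Regular matroids and $A_8$ are Rayleigh.*

*Proof.* For a regular matroid, take $A$ totally unimodular.

For $A_8$, take the integer columns $(1,v)$, where $v$ runs over the vertices of the cube $\{0,1\}^3$. The affine group of $V$ is 2-transitive, so we may assume that $e$ and $f$ are both vertices with even coordinate sum.

Let $S$ be a set of four vertices containing exactly one of $e,f$. The only sets of four pairwise nonadjacent vertices are the four even vertices and the four odd vertices. So $S$ contains two adjacent vertices, and their columns differ by a unit vector. Subtract one of these columns from the other and expand along it. Up to sign, $\det A[S]$ becomes the determinant of three columns $(1,w)$ with $w\in\{0,1\}^2$. This is twice the signed area of a possibly degenerate triangle on the corners of the unit square, so it is $0$ or $\pm1$. Lemma 2 applies. $\square$

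## 3. Matroids with a Fano minor

For a function $h:P\to\mathbb F_2$, let $F(h)$ be the binary matroid of the eight vectors
$$(1,0)\quad\text{and}\quad(h(p),p),\ \ p\in P.$$
Call two functions *equivalent* if they differ by a linear form on $V$. Equivalent functions give the same matroid, by a row operation.

Let $\delta_p$ be the indicator function of $p\in P$, and let $\delta_\infty$ be the constant function $1$. By definition, $F(\delta_\infty)=A_8$ and $F(\delta_\infty+\delta_p)\cong S_8$.

**Lemma 4.**

(i) *If $F(h)\not\cong S_8$, then $h$ is equivalent to $0$ or to $\delta_i$ for some $i\in P\cup\{\infty\}$.*

(ii) *$F(\delta_i+\delta_j)\cong S_8$ for all distinct $i,j\in P\cup\{\infty\}$.*

*Proof.* The supports of the nonzero linear forms are the complements of the lines $\{p,q,p+q\}$, and so have size 4. Any two of the sixteen functions
$$0,\qquad\delta_p,\qquad\delta_\infty,\qquad\delta_\infty+\delta_p\qquad(p\in P)$$
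differ in at most two or at least five places. They therefore represent all $2^7/2^3=16$ equivalence classes, which proves (i). For (ii), it remains only to note that $\delta_p+\delta_q$ is equivalent to $\delta_\infty+\delta_{p+q}$ for distinct $p,q\in P$. $\square$

A *2-separation* of $M$ is a partition $(X,Y)$ of $E$ with $|X|,|Y|\ge2$ and $r(X)+r(Y)\le r(M)+1$. A matroid is *3-connected* if it is connected and has no 2-separation.

**Proposition 5.** *A 3-connected binary matroid $M$ with an $F_7$ minor and no $S_8$ minor is isomorphic to $F_7$ or $A_8$.*

*Proof.* Choose an independent set $B$ such that $M/B$ has rank 3 and has a restriction $T\cong F_7$. Represent $M$ in $\mathbb F_2^B\oplus V$, with $B$ as the standard basis of the first summand. For a vector $x$, let $h_b(x)$ be its coordinate at $b\in B$, and let $\pi(x)$ be its component in $V$. Since $\pi$ represents $M/B$, we can write $T=\{t_p:p\in P\}$ with $\pi(t_p)=p$. We regard functions on $T$ as functions on $P$, and we put $t_0=0$.

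Contracting $B\setminus\{b\}$ and keeping only $T\cup\{b\}$ gives $F(h_b|_T)$. By Lemma 4(i), after adding a linear form in $\pi$ to each coordinate $h_b$, we may assume that every $h_b|_T$ is $0$ or some $\delta_i$. This change of coordinates fixes $B$ and $\pi$.

Let $C=E\setminus(B\cup T)$. Each $x\in C$ has a unique expression
$$x=t_{\pi(x)}+\sum_{b\in N(x)}b,\qquad N(x)\subseteq B. \tag{1}$$
Let $G$ be the bipartite graph on $B\cup C$ that joins each $x\in C$ to the elements of $N(x)$. Label some of its vertices as follows:

- $b\in B$ has label $i$ if $h_b|_T=\delta_i$;
- $x\in C$ has label $\pi(x)$ if $\pi(x)\ne0$.

**Claim.** *No path of $G$ joins two vertices with different labels.*

Suppose otherwise. Let $R$ be a shortest such path, with end labels $i\ne j$. Then $R$ is induced, and its interior vertices are unlabelled. Let $b_1,\dots,b_k$ be its vertices in $B$, in order, so that $k\geq1$. For $s<k$, let $x_s$ be the vertex between $b_s$ and $b_{s+1}$.

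Contract $B\setminus\{b_1,\dots,b_k\}$. By (1), each $x_s$ becomes $b_s+b_{s+1}$. Now contract $x_1,\dots,x_{k-1}$, which identifies the vectors $b_1,\dots,b_k$. The resulting minor is represented by
$$x\mapsto(h(x),\pi(x)),\qquad h=h_{b_1}+\dots+h_{b_k},$$
and $b_1$ is represented by $(1,0)$.

The function $h|_T$ is the sum of the $\delta_\ell$ over the labels $\ell$ of those ends of $R$ that lie in $B$. An end $x\in C$, with label $p$, has exactly one neighbour among $b_1,\dots,b_k$. So $h(x)=h(t_p)+1$ by (1), and using $x$ in place of $t_p$ adds $\delta_p$ to the function. Make this replacement for each end in $C$. The seven resulting elements and $b_1$ form $F(\delta_i+\delta_j)$, which is $S_8$ by Lemma 4(ii). This contradiction proves the claim.

Suppose now that some label $p\in P$ occurs. Let $X$ consist of $t_p$ and all components of $G$ in which this label occurs. By the claim, $X$ contains no other label. So by (1), $X$ is spanned by $(B\cap X)\cup\{t_p\}$.

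Let $b\in B\cap X$. Then $h_b|_T$ is $0$ or $\delta_p$, so $h_b(t_q)=0$ for all $q\ne p$. Every $x\in C\setminus X$ has $\pi(x)\neq p$ and $b\notin N(x)$, so $h_b(x)=0$ by (1). Thus $h_b$ vanishes on all of $E\setminus X$. It follows that
$$r(X)+r(E\setminus X)\le\bigl(|B\cap X|+1\bigr)+\bigl(r(M)-|B\cap X|\bigr)=r(M)+1 .$$
Since $|X|\ge2$ and $|E\setminus X|\ge6$, this contradicts 3-connectivity.

So the only possible label is $\infty$. Then $\pi$ vanishes outside $T$, which gives $r(E\setminus T)=r(M)-3$. Also, all elements of $T$ have the same component in $\mathbb F_2^B$, which gives $r(T)\le4$. Since $(T,E\setminus T)$ is not a 2-separation, $|E\setminus T|\le1$. As $M$ has no loop or coloop, either $M\cong F_7$ or $M\cong F(\delta_\infty)=A_8$. $\square$

## 4. Proof of the theorem

**Lemma 6.** *The Rayleigh property is preserved by duals, minors, direct sums and 2-sums.*

*Proof.* Since $M^*(y)=y^EM(1/y)$, we have $\Delta_{ef}M^*(y)=(y^{E\setminus\{e,f\}})^2(\Delta_{ef}M)(1/y)$. This handles duals.

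For $g\ne e,f$, write $M(y)=M^g+y_gM_g$. Each of $M\backslash g$ and $M/g$ has basis polynomial $M^g$ or $M_g$. The quantities $\Delta_{ef}(M^g)$ and $\Delta_{ef}(M_g)$ are the limits of $\Delta_{ef}M$ as $y_g\to0$ and of $y_g^{-2}\Delta_{ef}M$ as $y_g\to\infty$. This handles minors.

Let $N$ and $Q$ be Rayleigh. Their direct sum has polynomial $NQ$, and $\Delta_{ef}(NQ)$ is $Q^2\Delta_{ef}N$, $N^2\Delta_{ef}Q$ or $0$.

Their 2-sum along $g$, which is not a loop or coloop of either, has polynomial $Z=N^gQ_g+N_gQ^g$. If $e,f$ both lie in $N$, then $\Delta_{ef}Z$ is $Q_g^2\,\Delta_{ef}N$ evaluated at $y_g=Q^g/Q_g>0$. The case in which both lie in $Q$ is symmetric. If $e$ lies in $N$ and $f$ in $Q$, then
$$\begin{pmatrix}Z^{ef}&Z^e_f\\ Z^f_e&Z_{ef}\end{pmatrix}
=\begin{pmatrix}N^{eg}&N^e_g\\ N^g_e&N_{eg}\end{pmatrix}
\begin{pmatrix}Q^f_g&Q_{gf}\\ Q^{gf}&Q^g_f\end{pmatrix}.$$
Taking determinants gives $\Delta_{ef}Z=\Delta_{eg}N\cdot\Delta_{gf}Q\ge0$. $\square$

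**Lemma 7.** *The matroid $S_8$ is self-dual and is not balanced.*

*Proof.* In the definition of $S_8$, put $e=(1,0)$ and $f=(0,p)$. Choose a line $\{q_1,q_2,q_3\}$ of $P$ avoiding $p$, and put $a_i=(1,q_i)$. Then $a_1,a_2,a_3,f$ is a basis, and the other elements are
$$a_1+f,\qquad a_2+f,\qquad a_3+f,\qquad e=a_1+a_2+a_3 .$$
Their coordinate matrix in this basis is symmetric, so $S_8$ is self-dual.

The elements other than $e,f$ form three pairs $\{a_i,a_i+f\}$. The bases are as follows.

| Contains | Remaining elements | Number |
|---|---|---|
| $e$ only | any three, except those over the four lines avoiding $p$ | $20-4=16$ |
| $f$ only | one from each pair | $8$ |
| both | two from different pairs | $12$ |
| neither | any four, except a union of two pairs | $15-3=12$ |

Thus $\Delta_{ef}S_8(1,\dots,1)=16\cdot8-12\cdot12<0$. $\square$

*Proof of Theorem 1.* Lemma 6 gives (a)⇒(b), and Lemma 7 gives (b)⇒(c). We prove (c)⇒(a) by induction on $|E|$.

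If $M$ is not 3-connected, then it is a direct sum or 2-sum of matroids isomorphic to proper minors of $M$ [9, Section 8.3], and Lemma 6 applies. (For a 2-separation $(X,Y)$ of a connected binary matroid, the spans of $X$ and $Y$ share one nonzero vector $g$, and the parts are $X$ and $Y$ with $g$ adjoined. To obtain the first part as a minor, take a minimal subset of $Y$ with sum $g$, contract all but one of its elements, and delete the elements of $Y$ outside it.)

If $M$ is regular, Corollary 3 applies.

In the remaining case $M$ is 3-connected and, by Tutte's theorem, $M$ or $M^*$ has an $F_7$ minor. Conditions (a) and (c) and 3-connectivity are invariant under duality, so we may assume that $M$ has one. By Proposition 5, $M$ is $A_8$ or its contraction $F_7$. Both are Rayleigh, by Corollary 3 and Lemma 6. $\square$

## Appendix. Gerards' proof of Tutte's theorem

This argument is from [6]. We write TU for totally unimodular. For a matrix $W$, let $G(W)$ be the bipartite graph on its rows and columns whose edges are the nonzero entries.

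Let $W$ be a $\{0,1\}$-matrix such that the binary matroid of $[\,I\mid W\,]$ has no $F_7$ or $F_7^*$ minor. This hypothesis passes to submatrices and to the transpose. We show, by induction on the number of rows plus columns, that the entries of $W$ can be signed to make it TU.

If $G(W)$ is disconnected, sign its blocks separately. If all its degrees are at most 2, give opposite signs to any two nonzero entries in the same column. The result is a submatrix of the incidence matrix of a digraph, and so is TU.

Otherwise $G(W)$ has a spanning tree with at least three leaves. Two of these leaves, $x$ and $z$, lie on the same side, and we may assume that they are columns. So $W=[\,U\mid x\mid z\,]$ with $G(U)$ connected. By induction, $[\,U\mid x\,]$ and $[\,U\mid z\,]$ have TU signings.

**Gluing the signings.** Negate rows and columns so that the two signings agree on a spanning tree of $G(U)$. They then agree on all of $U$. If not, choose an edge on which they disagree whose ends are as close as possible in the subgraph of agreeing edges. With a shortest path in that subgraph, it forms a chordless cycle of $G(U)$. The determinant of the corresponding square submatrix is a sum of two terms $\pm1$, and the signings differ in exactly one of these terms. So one of the two determinants is $\pm2$, a contradiction.

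We may therefore sign $W=[\,U\mid x\mid z\,]$ so that
$$G(U)\text{ is connected, and }[\,U\mid x\,]\text{ and }[\,U\mid z\,]\text{ are TU.}\tag{2}$$
Suppose that this signed matrix $W$ is not TU.

**Pivoting.** A pivot on an entry $\varepsilon=\pm1$ of $U$ is the operation on $W$ given by
$$\begin{pmatrix}\varepsilon&u\\ v&K\end{pmatrix}\longmapsto\begin{pmatrix}-\varepsilon&u\\ v&K-\varepsilon vu\end{pmatrix}.$$
Up to signs, this is a basis exchange in $[\,I\mid W\,]$. So it preserves the binary matroid and the two TU conditions in (2). It also preserves the connectivity of $G(U)$, because it is an involution and cannot merge components.

A square submatrix of $W$ with $|\det|\ge2$ must use both $x$ and $z$. If its order exceeds 2, it contains a nonzero entry of $U$. Pivoting there gives a smaller submatrix with the same $|\det|$, namely the Schur complement. So we may assume that $x$ and $z$ have determinant $\pm2$ on two rows $a,b$. Up to sign and order, their restrictions to these rows are $(1,1)$ and $(1,-1)$.

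Let $a=r_0,c_1,r_1,\dots,c_k,r_k=b$ be a shortest path in $G(U)$. If $k\ge3$, a pivot on $(r_1,c_2)$ leaves rows $a,b$ unchanged and creates the shorter path $a,c_1,r_2,c_3,\dots,b$. So we may assume that $k\le2$. If $k=1$, then $c_1$ has determinant $\pm2$ with $x$ or $z$ on rows $a,b$, contrary to (2).

Hence $k=2$. After negating rows and columns, and exchanging $x$ and $z$ if necessary, the submatrix on rows $a,r_1,b$ and columns $c_1,c_2,x,z$ is
$$\begin{pmatrix}1&0&1&1\\-1&1&\alpha&\beta\\0&-1&1&-1\end{pmatrix}.$$
By (2), the subdeterminants $\alpha$, $\alpha+2$, $\beta+1$ and $\beta-1$ all lie in $\{0,\pm1\}$. So $\alpha=-1$ and $\beta=0$. Modulo 2, these four columns and the three unit vectors represent $F_7$, a contradiction. $\square$

## References

[1] Y.-B. Choe and D. G. Wagner, Rayleigh matroids, *Combin. Probab. Comput.* 15 (2006), 765–781; arXiv:math/0307096. Theorem numbers refer to the arXiv version.

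[2] Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Homogeneous multivariate polynomials with the half-plane property, *Adv. in Appl. Math.* 32 (2004), 88–187.

[3] A. Erickson, Sums of squares and negative correlation for spanning forests of series parallel graphs, arXiv:1008.3660.

[4] T. Feder and M. Mihail, Balanced matroids, *Proc. 24th ACM Symposium on Theory of Computing* (1992), 26–38.

[5] J. F. Geelen, A. M. H. Gerards and A. Kapoor, The excluded minors for GF(4)-representable matroids, *J. Combin. Theory Ser. B* 79 (2000), 247–299.

[6] A. M. H. Gerards, A short proof of Tutte's characterization of totally unimodular matrices, *Linear Algebra Appl.* 114/115 (1989), 207–212.

[7] R. Lyons, Determinantal probability measures, *Publ. Math. Inst. Hautes Études Sci.* 98 (2003), 167–212.

[8] C. Merino, *Matroids, the Tutte polynomial and the chip firing game*, D.Phil. thesis, University of Oxford, 1999.

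[9] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

[10] C. Semple and D. Welsh, Negative correlation in graphs and matroids, *Combin. Probab. Comput.* 17 (2008), 423–435.

[11] P. D. Seymour, Decomposition of regular matroids, *J. Combin. Theory Ser. B* 28 (1980), 305–359.

[12] P. D. Seymour, Matroids and multicommodity flows, *European J. Combin.* 2 (1981), 257–290.

[13] P. D. Seymour and D. J. A. Welsh, Combinatorial applications of an inequality from statistical mechanics, *Math. Proc. Cambridge Philos. Soc.* 77 (1975), 485–495.

[14] K. Truemper, *Matroid Decomposition*, Academic Press, 1992.

[15] W. T. Tutte, A homotopy theorem for matroids, I, II, *Trans. Amer. Math. Soc.* 88 (1958), 144–174.

[16] D. G. Wagner, Rank-three matroids are Rayleigh, *Electron. J. Combin.* 12 (2005), N8.
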